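\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathscr{C}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sL}{s\mathscr{L}_\infty}
\newcommand{\sA}{s\mathscr{A}_\infty}
\newcommand{\Ccog}{\mathscr{C}\text{-}\mathsf{cog}}
\newcommand{\Palg}{\mathscr{P}\text{-}\mathsf{alg}}
\newcommand{\Lalg}{s\mathscr{L}_\infty\text{-}\mathsf{alg}}
\newcommand{\cocom}{\mathsf{coCom}}

\title{Convolution homotopy Lie algebras and the Yoneda lemma}
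\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operadic twisting morphism makes the linear maps from a coalgebra to an algebra into a shifted homotopy Lie algebra. Robert-Nicoud and Wierstra proved that this construction is functorial for $\infty$-morphisms in each variable separately, but in general not in both together. We give short proofs of both statements. The first follows from the Yoneda lemma, once one writes down the functor represented by the bar construction of the convolution algebra. For the second, the unit and the counit of the bar-cobar adjunction provide a counterexample for every twisting morphism, unless the operad and the cooperad are both trivial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deformation complexes of morphisms and rational models of mapping spaces are often built in the same way: one takes the linear maps from a coalgebra to an algebra and equips them with brackets. The general form of this construction is due to Wierstra \cite{w19} and Robert-Nicoud \cite{rn18}. Given a twisting morphism $\alpha:\C\to\P$ from a cooperad to an operad, it assigns to a conilpotent $\C$-coalgebra $D$ and a $\P$-algebra $A$ a shifted homotopy Lie algebra $\hom^\alpha(D,A)$, called their convolution algebra. In practice $D$ and $A$ are only determined up to homotopy, so one needs to know how $\hom^\alpha(D,A)$ behaves under $\infty$-morphisms.

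\medskip

This was settled by Robert-Nicoud and Wierstra \cite[Thm.~5.1, Cor.~5.4 and Sect.~6]{rnw19a}: the bifunctor $\hom^\alpha$ extends to $\infty$-morphisms in either variable, but in general the two extensions do not commute. They prove the first statement by expanding the differential of the bar construction, matching sums over partitions and permutations together with their signs, and then making a further computation for composites. In the sequel \cite{rnw19b} they deduce it instead from a stronger statement, that certain maps of deformation complexes are strict morphisms \cite[Thm.~3.1]{rnw19b}, which has a technical proof of its own. See also the thesis \cite{thesis}.

\medskip

The aim of this note is to remove these computations. For every conilpotent cocommutative coalgebra $E$ there are natural bijections
\begin{equation}\label{eq:main}
\hom_{\Palg}\big(\Omega_\alpha D,\hom(E,A)\big)\ \cong\ \hom_{\cocom}\big(E,\B_\iota\hom^\alpha(D,A)\big)\ \cong\ \hom_{\Ccog}\big(E\otimes D,\B_\alpha A\big)\ ,
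\end{equation}
because the three sets are cut out by the same Maurer--Cartan equation. On the left, $D$ enters only through $\Omega_\alpha D$. On the right, $A$ enters only through $\B_\alpha A$. The Yoneda lemma therefore produces both extensions, already compatible with composition, and evaluating on the identity gives the formulas of \cite{rnw19a}. This is Theorem~\ref{thm:functors}. Its proof never expands the differential of a bar or cobar construction, and its only operadic input is the bar-cobar adjunction.

\medskip

For the negative statement, \cite{rnw19a} treats the Koszul twisting morphism of the associative operad, by means of homotopy transfer and a computation in arity three. We use (co)algebras with trivial structure and the (co)unit of the adjunction. One of the two composites is then zero, and the other is a non-zero multiple of an inclusion or of a projection. The argument applies to every $\alpha$, and shows that a common extension exists only when $\C$ and $\P$ are both trivial. This is Theorem~\ref{thm:failure}.

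\medskip

The ideas behind \eqref{eq:main} have a history. Describing a homotopy Lie algebra and its $\infty$-morphisms through the Maurer--Cartan functor is standard, see e.g.\ Chuang--Lazarev \cite{cl11}. The operations $E\otimes D$ and $\hom(E,A)$ belong to Sweedler's theory of measurings. Anel and Joyal \cite{aj13} expressed the bar and cobar constructions of associative (co)algebras in terms of that theory, and the associative analogue of \eqref{eq:main} follows formally from their work. Le Grignou \cite{lg19} enriched algebras over an operad and coalgebras over a cooperad in cocommutative coalgebras. The bijection between the outer terms of \eqref{eq:main} is the compatibility of his enrichments with the bar-cobar adjunction, and we do not claim it as new. A related compatibility between internal homs and convolution algebras, for curved absolute partition $\mathscr{L}_\infty$-algebras, is stated in \cite[Thm.~1.37]{ril23} and attributed there to Le Grignou. What we add is the use of \eqref{eq:main}, with its explicit middle term, to prove the theorem of Robert-Nicoud and Wierstra, together with the general counterexample. None of the results quoted in this paragraph is needed in the proofs.

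\subsection*{Structure of the paper}

Section~\ref{sect:recollections} fixes the definitions. The bijections \eqref{eq:main} are proved in Section~\ref{sect:universal}, and the two extensions are deduced from them in Section~\ref{sect:functoriality}. Section~\ref{sect:failure} contains the counterexamples. Section~\ref{sect:ns} treats non-symmetric operads over an arbitrary field.

\subsection*{Notations and conventions}

We use the conventions of \cite{lv12} and \cite{rnw19a}. Until Section~\ref{sect:ns}, the ground field $\K$ has characteristic $0$. All objects are chain complexes, with no finiteness or boundedness assumption, and $\partial$ is the differential of the complex of linear maps $\hom(V,W)$. Tensor products of maps obey the Koszul rule. The symbol $\pm$ always denotes the Koszul sign of the reordering of symbols between the two sides of a formula.

\medskip

Operads and cooperads are reduced: they vanish in arity $0$ and equal $\K$ in arity $1$. For an $\S$-module $\M$ we put
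\[
\M(V)\coloneqq\bigoplus_{n\ge1}\M(n)\otimes_{\S_n}V^{\otimes n}\ .
\]
The structure map of a $\P$-algebra is $\gamma_A:\P(A)\to A$. All $\C$-coalgebras are conilpotent, so that they have a structure map $\Delta_D:D\to\C(D)$, whose component of arity $n$ we write $\Delta_D^n$. The categories $\Palg$ and $\Ccog$ have strict morphisms as arrows.

\medskip

We fix a twisting morphism $\alpha:\C\to\P$, which need not be Koszul. It has degree $-1$, and hence vanishes in arity $1$.

\section{Recollections}\label{sect:recollections}

\subsection{The bar-cobar adjunction}

Let $D$ be a $\C$-coalgebra and let $A$ be a $\P$-algebra. The cobar construction $\Omega_\alpha D$ is the free algebra $\P(D)$, with its differential twisted by the derivation extending $-(\alpha\circ1_D)\Delta_D$. The bar construction $\B_\alpha A$ is the cofree coalgebra $\C(A)$, with its differential twisted by the coderivation extending $\gamma_A(\alpha\circ1_A)$. For a linear map $\tau:D\to A$ of degree $0$, set
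\begin{equation}\label{eq:star}
\star_\alpha(\tau)\coloneqq\gamma_A(\alpha\circ1_A)\,\C(\tau)\Delta_D=\gamma_A\P(\tau)\,(\alpha\circ1_D)\Delta_D\ ,
\end{equation}
and let $\Tw_\alpha(D,A)$ be the set of those $\tau$ for which $\partial\tau+\star_\alpha(\tau)=0$.

\begin{theorem}[{\cite[Prop.~11.3.1]{lv12}}]\label{thm:adjunction}
Restriction to generators and projection onto cogenerators are natural bijections
\[
\hom_{\Palg}(\Omega_\alpha D,A)\ \cong\ \Tw_\alpha(D,A)\ \cong\ \hom_{\Ccog}(D,\B_\alpha A)\ .
\]
The morphisms corresponding to $\tau$ are $\gamma_A\P(\tau)$ and $\C(\tau)\Delta_D$.
\end{theorem}

This is the elementary fact that a morphism from a free algebra, or to a cofree coalgebra, commutes with the differentials as soon as it does so on (co)generators.

\subsection{Infinity-morphisms}

An \emph{$\infty_\alpha$-morphism of coalgebras} $\Phi:D'\rightsquigarrow D$ is a morphism of $\P$-algebras $\Omega_\alpha D'\to\Omega_\alpha D$. An \emph{$\infty_\alpha$-morphism of algebras} $\Psi:A\rightsquigarrow A'$ is a morphism of $\C$-coalgebras $\B_\alpha A\to\B_\alpha A'$. Restricting $\Phi$ to $D'$ and projecting $\Psi$ onto $A'$ gives their components
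\[
\phi_n:D'\longrightarrow\P(n)\otimes_{\S_n}D^{\otimes n}\ ,\qquad\psi_n:\C(n)\otimes_{\S_n}A^{\otimes n}\longrightarrow A'\ .
\]
The resulting categories are denoted by $\infty_\alpha\text{-}\Ccog$ and $\infty_\alpha\text{-}\Palg$. A strict morphism is regarded as an $\infty_\alpha$-morphism by applying $\Omega_\alpha$ or $\B_\alpha$ to it.

\subsection{Shifted homotopy Lie algebras}

Let $\cocom$ be the category of conilpotent cocommutative differential graded coalgebras without counit. For $E\in\cocom$, we write the iterated coproduct as
\[
\delta_n:E\longrightarrow E^{\otimes n}\ ,\qquad\delta_n(e)=\sum e_1\otimes\cdots\otimes e_n\ .
\]
It is a chain map with values in the $\S_n$-invariants, and
\begin{equation}\label{eq:coass}
\delta_1=1_E\ ,\qquad(\delta_{n_1}\otimes\cdots\otimes\delta_{n_k})\delta_k=\delta_{n_1+\cdots+n_k}\ .
\end{equation}

Let $\g$ be a chain complex with graded symmetric operations $\ell_n:\g^{\otimes n}\to\g$ of degree $-1$, for $n\ge2$. Let $\B_\iota\g$ be the space $\bigoplus_{n\ge1}(\g^{\otimes n})_{\S_n}$, with the unshuffle coproduct and with the coderivation extending $d_\g,\ell_2,\ell_3,\ldots$. One calls $\g$ a \emph{shifted homotopy Lie algebra}, or \emph{$\sL$-algebra}, if this coderivation squares to zero. An \emph{$\infty$-morphism} $\g\rightsquigarrow\g'$ is a morphism $\Theta:\B_\iota\g\to\B_\iota\g'$ in $\cocom$. Its components are the restrictions of $\pr\,\Theta$ to the symmetric powers, where $\pr$ is the projection onto cogenerators. These morphisms form the category $\infty\text{-}\Lalg$.

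\medskip

For the canonical twisting morphism $\iota:\mathrm{Com}^\vee\to\sL$, Theorem~\ref{thm:adjunction} says that $\Theta\mapsto\pr\,\Theta$ is a natural bijection from $\hom_{\cocom}(E,\B_\iota\g)$ to the set $\Tw_\iota(E,\g)$ of maps $t:E\to\g$ of degree $0$ such that
\[
\partial t+\star_\iota(t)=0\ ,\qquad\text{where}\quad\star_\iota(t)\coloneqq\sum_{n\ge2}\frac1{n!}\,\ell_n\,t^{\otimes n}\delta_n\ .
\]

\subsection{Convolution algebras}

Let $f_1,\ldots,f_n\in\hom(D,A)$. For any $\S$-module $\M$, let $F:\M(D)\to\M(A)$ be the map which vanishes in arities other than $n$, and which in arity $n$ is
\[
F\coloneqq1_{\M(n)}\otimes\sum_{\sigma\in\S_n}\pm f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}\ .
\]
The \emph{convolution algebra} $\hom^\alpha(D,A)$ is the complex $\hom(D,A)$ with the operations
\begin{equation}\label{eq:brackets}
\ell_n(f_1,\ldots,f_n)\coloneqq\gamma_A(\alpha\circ1_A)F\Delta_D\ ,\qquad n\ge2\ .
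\end{equation}
It is an $\sL$-algebra \cite{w19,rn18}; we reprove this in Remark~\ref{rem:relations}. Pre- and postcomposition with strict morphisms make it a bifunctor $\hom^\alpha:(\Ccog)^{op}\times\Palg\to\Lalg$.

\section{A universal property of convolution algebras}\label{sect:universal}

In this section, $E$ is an object of $\cocom$, $D$ is a $\C$-coalgebra, and $A$ is a $\P$-algebra.

\subsection{Tensoring and cotensoring with a cocommutative coalgebra}

The complex $E\otimes D$ is a $\C$-coalgebra and the complex $\hom(E,A)$ is a $\P$-algebra, naturally in all variables. Writing $\Delta_D(x)=\sum c\otimes x_1\otimes\cdots\otimes x_n$, the structure maps are
\begin{align*}
\Delta_{E\otimes D}(e\otimes x)&\coloneqq\sum\pm\,c\otimes(e_1\otimes x_1)\otimes\cdots\otimes(e_n\otimes x_n)\ ,\\
\gamma_{\hom(E,A)}(p\otimes g_1\otimes\cdots\otimes g_n)(e)&\coloneqq\sum\pm\,\gamma_A\big(p\otimes g_1(e_1)\otimes\cdots\otimes g_n(e_n)\big)\ .
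\end{align*}
These are chain maps, and they are well defined on coinvariants because $\delta_n(e)$ is invariant. The first sum is finite because $\Delta_D(x)$ is a finite sum. The axioms follow from those of $D$ and $A$: by \eqref{eq:coass}, on a term with $n$ inputs, both sides of each axiom distribute the same tensor $\delta_n(e)$ among the inputs.

\subsection{Three forms of one Maurer--Cartan equation}

The tensor-hom adjunction gives isomorphisms of chain complexes
\[
\hom\big(D,\hom(E,A)\big)\xleftarrow{\ \sharp\ }\hom\big(E,\hom(D,A)\big)\xrightarrow{\ \flat\ }\hom(E\otimes D,A)\ ,
\]
where $t^\sharp(x)(e)=(-1)^{|x||e|}\,t(e)(x)$ and $t^\flat(e\otimes x)=t(e)(x)$.

\medskip

Let $t:E\to\hom(D,A)$ be any linear map of degree $0$, and let $e\in E$. The tensor $t^{\otimes n}\delta_n(e)$ is invariant, so it acts as an equivariant map $D^{\otimes n}\to A^{\otimes n}$. For any $\S$-module $\M$ we thus obtain a map of degree $|e|$,
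\[
t_e:\M(D)\longrightarrow\M(A)\ ,\qquad t_e(m\otimes x_1\otimes\cdots\otimes x_n)\coloneqq\sum\pm\,m\otimes t(e_1)(x_1)\otimes\cdots\otimes t(e_n)(x_n)\ .
\]
Substituting $t^\flat$ and $t^\sharp$ into the two structure maps above gives, for $x\in D$ and $w\in\P(D)$,
\begin{align}
\C(t^\flat)\Delta_{E\otimes D}(e\otimes x)&=t_e\Delta_D(x)\ ,\label{eq:flat}\\
\big(\gamma_{\hom(E,A)}\P(t^\sharp)(w)\big)(e)&=(-1)^{|w||e|}\,\gamma_A\,t_e(w)\ .\label{eq:sharp}
\end{align}

\begin{lemma}\label{lemma:star}
Let $t:E\to\hom^\alpha(D,A)$ be a linear map of degree $0$. Then
\[
\star_\alpha(t^\flat)=\star_\iota(t)^\flat\qquad\text{and}\qquad\star_\alpha(t^\sharp)=\star_\iota(t)^\sharp\ .
\]
\end{lemma}

\begin{proof}
Symmetrizing the invariant tensor $t^{\otimes n}\delta_n(e)$ multiplies it by $n!$. Since $\alpha$ vanishes in arity $1$, formula \eqref{eq:brackets} therefore gives
\[
\star_\iota(t)(e)=\gamma_A(\alpha\circ1_A)\,t_e\,\Delta_D\ .
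\]
By \eqref{eq:star}, the first identity is obtained by applying $\gamma_A(\alpha\circ1_A)$ to \eqref{eq:flat}. For the second, take $w=(\alpha\circ1_D)\Delta_D(x)$ in \eqref{eq:sharp}. We have $|w|=|x|-1$ and $t_e(\alpha\circ1_D)=(-1)^{|e|}(\alpha\circ1_A)t_e$, whence
\[
\star_\alpha(t^\sharp)(x)(e)=(-1)^{|x||e|}\,\gamma_A(\alpha\circ1_A)\,t_e\,\Delta_D(x)=\star_\iota(t)^\sharp(x)(e)\ .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:universal}
There are bijections
\[
\hom_{\Palg}\big(\Omega_\alpha D,\hom(E,A)\big)\ \cong\ \hom_{\cocom}\big(E,\B_\iota\hom^\alpha(D,A)\big)\ \cong\ \hom_{\Ccog}\big(E\otimes D,\B_\alpha A\big)\ ,
\]
natural in $E$ and natural for strict morphisms in $D$ and $A$. If $\Theta$ belongs to the middle set and $t=\pr\,\Theta$, then the corresponding morphism on the left is given by \eqref{eq:sharp}, and the one on the right by \eqref{eq:flat}.
\end{theorem}

\begin{proof}
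The natural isomorphisms $\sharp$ and $\flat$ commute with $\partial$. By Lemma~\ref{lemma:star}, they restrict to bijections
\[
\Tw_\alpha\big(D,\hom(E,A)\big)\ \cong\ \Tw_\iota\big(E,\hom^\alpha(D,A)\big)\ \cong\ \Tw_\alpha(E\otimes D,A)\ .
\]
Now apply Theorem~\ref{thm:adjunction} to each of the three sets.
\end{proof}

\begin{remark}\label{rem:relations}
Lemma~\ref{lemma:star} involves no differential, and it also shows that \eqref{eq:brackets} defines an $\sL$-algebra. Take $E=\B_\iota\hom^\alpha(D,A)$, without assuming that $d_E^2=0$. The definition of $d_E$ says that $t=\pr$ satisfies $\partial t+\star_\iota(t)=0$, so $\partial t^\flat+\star_\alpha(t^\flat)=0$. For the map $U=\C(t^\flat)\Delta_{E\otimes D}:E\otimes D\to\B_\alpha A$, this means that $dU-Ud$ has zero projection onto $A$. Being a coderivation along $U$, it vanishes. Hence $U(d_E^2\otimes1_D)=Ud^2=d^2U=0$. Projecting onto $A$ gives $(\pr\,d_E^2)^\flat=0$, so the coderivation $d_E^2$ is zero.
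\end{remark}

\section{Extension to \texorpdfstring{$\infty$}{infinity}-morphisms in one variable}\label{sect:functoriality}

\begin{theorem}[{\cite[Thm.~5.1 and Cor.~5.4]{rnw19a}}]\label{thm:functors}
The bifunctor $\hom^\alpha$ extends to bifunctors
\begin{align*}
\hom^\alpha_\ell&:(\infty_\alpha\text{-}\Ccog)^{op}\times\Palg\longrightarrow\infty\text{-}\Lalg\ ,\\
\hom^\alpha_r&:(\Ccog)^{op}\times\infty_\alpha\text{-}\Palg\longrightarrow\infty\text{-}\Lalg\ ,
\end{align*}
which act as follows.
\begin{itemize}
\item[a)] For $\Phi:D'\rightsquigarrow D$, the $\infty$-morphism $\hom^\alpha_\ell(\Phi,1):\hom^\alpha(D,A)\rightsquigarrow\hom^\alpha(D',A)$ has components
\[
(f_1,\ldots,f_n)\longmapsto\gamma_AF\phi_n\ .
\]
\item[b)] For $\Psi:A\rightsquigarrow A'$, the $\infty$-morphism $\hom^\alpha_r(1,\Psi):\hom^\alpha(D,A)\rightsquigarrow\hom^\alpha(D,A')$ has components
\[
(f_1,\ldots,f_n)\longmapsto\psi_nF\Delta_D^n\ .
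\]
\end{itemize}
\end{theorem}

\begin{proof}
Consider the two functors $\cocom^{op}\to\mathsf{Sets}$ given by
\[
L_{D,A}\coloneqq\hom_{\Palg}\big(\Omega_\alpha D,\hom(-,A)\big)\qquad\text{and}\qquad R_{D,A}\coloneqq\hom_{\Ccog}\big(-\otimes D,\B_\alpha A\big)\ .
\]
Pre- and postcomposition make $(D,A)\mapsto L_{D,A}$ a bifunctor on $(\infty_\alpha\text{-}\Ccog)^{op}\times\Palg$, and $(D,A)\mapsto R_{D,A}$ a bifunctor on $(\Ccog)^{op}\times\infty_\alpha\text{-}\Palg$. By Theorem~\ref{thm:universal}, both $L_{D,A}$ and $R_{D,A}$ are represented by $\B_\iota\hom^\alpha(D,A)$. The Yoneda embedding is fully faithful, so we obtain two bifunctors with values in $\infty\text{-}\Lalg$, which we call $\hom^\alpha_\ell$ and $\hom^\alpha_r$. They extend $\hom^\alpha$ because the bijections of Theorem~\ref{thm:universal} are natural for strict morphisms.

\medskip

It remains to read off the components. The morphism provided by the Yoneda lemma is the image of the identity, so we take $E=\B_\iota\hom^\alpha(D,A)$ and $t=\pr$. Let $e=f_1\cdots f_n$. For the unshuffle coproduct, $\pr^{\otimes k}\delta_k(e)$ equals $\sum_\sigma\pm f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$ if $k=n$, and is zero otherwise. In other words,
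\[
t_e=F\ .
\]
By \eqref{eq:sharp}, the identity of $E$ corresponds to the morphism $G:\Omega_\alpha D\to\hom(E,A)$ with $G(w)(e)=(-1)^{|w||e|}\gamma_AF(w)$. The restriction of $G\Phi$ to $D'$ is therefore $s^\sharp$, where $s(e)=\gamma_AF\phi_n$. This proves (a). By \eqref{eq:flat}, the identity of $E$ also corresponds to the morphism $U:E\otimes D\to\B_\alpha A$ with $U(e\otimes x)=F\Delta_D^n(x)$. The projection of $\Psi U$ onto $A'$ is therefore $s^\flat$, where now $s(e)=\psi_nF\Delta_D^n$. This proves (b).
\end{proof}

\section{The two extensions do not commute}\label{sect:failure}

\subsection{Trivial structures}

Every chain complex $V$ carries a \emph{trivial} $\P$-algebra structure and a \emph{trivial} $\C$-coalgebra structure, in which all (co)operations of arity at least $2$ vanish. We use two facts about them.
\begin{enumerate}
\item The twisting terms in the differentials of $\Omega_\alpha V=\P(V)$ and $\B_\alpha V=\C(V)$ vanish. Hence any chain map $V'\to\P(V)$ defines an $\infty_\alpha$-morphism $V'\rightsquigarrow V$ of trivial coalgebras, and any chain map $\C(V)\to V'$ defines an $\infty_\alpha$-morphism $V\rightsquigarrow V'$ of trivial algebras.
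\item By Theorem~\ref{thm:functors}, on a trivial coalgebra $\hom^\alpha_r(1,\Psi)$ is the strict morphism $f\mapsto\psi_1f$, and on a trivial algebra $\hom^\alpha_\ell(\Phi,1)$ is the strict morphism $f\mapsto f\phi_1$.
\end{enumerate}

\subsection{The counterexamples}

The following statement contains the non-existence theorem of \cite[Sect.~6]{rnw19a}.

\begin{theorem}\label{thm:failure}
There is a bifunctor
\[
(\infty_\alpha\text{-}\Ccog)^{op}\times\infty_\alpha\text{-}\Palg\longrightarrow\infty\text{-}\Lalg
\]
extending both $\hom^\alpha_\ell$ and $\hom^\alpha_r$ if and only if $\P(n)=0$ and $\C(n)=0$ for all $n\ge2$.
\end{theorem}

\begin{proof}
If $\P$ and $\C$ are concentrated in arity $1$, then every $\infty_\alpha$-morphism is strict and $\hom^\alpha$ itself is such a bifunctor. Conversely, a common extension forces
\begin{equation}\label{eq:commute}
\hom^\alpha_\ell(\Phi,1)\hom^\alpha_r(1,\Psi)=\hom^\alpha_r(1,\Psi)\hom^\alpha_\ell(\Phi,1)
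\end{equation}
for all $\Phi:D'\rightsquigarrow D$ and $\Psi:A\rightsquigarrow A'$. Fix $n\ge2$ and let $V=\K^n$, placed in degree $0$. For any $\S$-module $\M$, the space $\M(n)\otimes_{\S_n}V^{\otimes n}$ contains $\M(n)$ as its multilinear part. Let $D$ be the trivial coalgebra $V$, and let $A$ be the trivial algebra $V$. We compare the $n$-th components of the two sides of \eqref{eq:commute} on $(1_V,\ldots,1_V)$.

\medskip

Suppose that $\P(n)\neq0$. Let $D'$ be the trivial coalgebra $\P(n)\otimes_{\S_n}V^{\otimes n}$, and let $\Phi$ be given by the inclusion $D'\to\P(V)$. Let $A'=\Omega_\alpha\B_\alpha A$, and let $\Psi:\B_\alpha A\to\B_\alpha A'$ be the unit of the adjunction, so that $\psi_1$ is the inclusion $V\subseteq\C(V)\subseteq\P(\C(V))$. Both coalgebras are trivial, so by fact (2) the left and right sides of \eqref{eq:commute} give, respectively,
\[
n!\,\gamma_{A'}\P(\psi_1)\phi_n\qquad\text{and}\qquad n!\,\psi_1\gamma_A\phi_n\ .
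\]
The second map is zero because $A$ is trivial. The first is $n!$ times the inclusion of $\P(n)\otimes_{\S_n}V^{\otimes n}$ into $\P(\C(V))$, which is not zero.

\medskip

Suppose that $\C(n)\neq0$. Let $A'$ be the trivial algebra $\C(n)\otimes_{\S_n}V^{\otimes n}$, and let $\Psi$ be given by the projection $\C(V)\to A'$. Let $D'=\B_\alpha\Omega_\alpha D$, and let $\Phi:\Omega_\alpha D'\to\Omega_\alpha D$ be the counit of the adjunction, so that $\phi_1$ is the projection $\C(\P(V))\to\P(V)\to V$. Both algebras are trivial, so by fact (2) the two sides give, respectively,
\[
n!\,\psi_n\Delta_D^n\phi_1\qquad\text{and}\qquad n!\,\psi_n\C(\phi_1)\Delta_{D'}^n\ .
\]
The first map is zero because $D$ is trivial. By the counit axiom of $\C$, the second is $n!$ times the projection of $\C(\P(V))$ onto $\C(n)\otimes_{\S_n}V^{\otimes n}$, which is not zero.
\end{proof}

\begin{remark}
When $\alpha$ is Koszul, the two sides of \eqref{eq:commute} are nevertheless homotopic \cite[Thm.~3.6]{rnw19b}. We do not reprove that result here.
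\end{remark}

\section{The non-symmetric case}\label{sect:ns}

Let $\C$ and $\P$ now be non-symmetric, and let $\K$ be any field. The convolution algebra is then a shifted homotopy associative algebra, or $\sA$-algebra, see \cite[Sect.~7]{rnw19a} and \cite[Sect.~7.2]{dkw18}. Its operations are given by \eqref{eq:brackets} with $F\coloneqq1\otimes f_1\otimes\cdots\otimes f_n$.

\begin{theorem}
With this meaning of $F$, and with $\sA$ in place of $\sL$, Theorems~\ref{thm:functors} and~\ref{thm:failure} hold for non-symmetric operads and cooperads over any field.
\end{theorem}

\begin{proof}
Replace $\cocom$ by the category of conilpotent coassociative coalgebras without counit, and $\B_\iota\g$ by the tensor coalgebra $\bigoplus_{n\ge1}\g^{\otimes n}$ with the deconcatenation coproduct. Theorem~\ref{thm:adjunction} remains valid, and $\star_\iota(t)=\sum_{n\ge2}\ell_n\,t^{\otimes n}\delta_n$. Cocommutativity of $E$ was used only to pass to coinvariants and to cancel the factor $1/n!$ in Lemma~\ref{lemma:star}. Neither step occurs now, so Section~\ref{sect:universal} applies unchanged. For deconcatenation, $\pr^{\otimes k}\delta_k(f_1\cdots f_n)$ equals $f_1\otimes\cdots\otimes f_n$ if $k=n$ and is zero otherwise. Thus $t_e=F$ again, and the proof of Theorem~\ref{thm:functors} goes through. The proof of Theorem~\ref{thm:failure} is also the same, except that the factors $n!$ are absent.
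\end{proof}

\begin{thebibliography}{RNW19b}

\bibitem[AJ13]{aj13}
M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and the bar-cobar constructions}, arXiv:1309.6952.

\bibitem[CL11]{cl11}
J.~Chuang and A.~Lazarev, \emph{L-infinity maps and twistings}, Homology Homotopy Appl. \textbf{13} (2011), arXiv:0912.1215.

\bibitem[dKW18]{dkw18}
N.~de Kleijn and F.~Wierstra, \emph{Lie theory for complete curved $A_\infty$-algebras}, arXiv:1809.07743.

\bibitem[LG19]{lg19}
B.~Le Grignou, \emph{Homotopy theory of unital algebras}, Algebr. Geom. Topol. \textbf{19} (2019), arXiv:1612.02254.

\bibitem[LV12]{lv12}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren der mathematischen Wissenschaften \textbf{346}, Springer, 2012.

\bibitem[RiL23]{ril23}
V.~Roca i Lucio, \emph{Higher Lie theory in positive characteristic}, arXiv:2306.07829.

\bibitem[RN18a]{rn18}
D.~Robert-Nicoud, \emph{Deformation theory with homotopy algebra structures on tensor products}, Doc. Math. \textbf{23} (2018), arXiv:1702.02194.

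\bibitem[RN18b]{thesis}
D.~Robert-Nicoud, \emph{Operads and Maurer--Cartan spaces}, PhD thesis, Universit\'e Paris 13, 2018, arXiv:1807.02129.

\bibitem[RNW19a]{rnw19a}
D.~Robert-Nicoud and F.~Wierstra, \emph{Homotopy morphisms between convolution homotopy Lie algebras}, J. Noncommut. Geom. \textbf{13} (2019), arXiv:1712.00794.

\bibitem[RNW19b]{rnw19b}
D.~Robert-Nicoud and F.~Wierstra, \emph{Convolution algebras and the deformation theory of infinity-morphisms}, Homology Homotopy Appl. \textbf{21} (2019), arXiv:1806.03371.

\bibitem[Wie19]{w19}
F.~Wierstra, \emph{Algebraic Hopf invariants and rational models for mapping spaces}, J. Homotopy Relat. Struct. \textbf{14} (2019).

\end{thebibliography}

\end{document}
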